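# The exact limits of Colombeau-type algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear theory of generalized functions has three parameters: the generalized functions it contains, the functions whose product it preserves, and the nonlinearities it admits. In dimension $d\ge3$ we determine which triples can be realized by algebras of nets of smooth functions. The index set and the asymptotic scale are arbitrary, and the embedding need not be continuous or given by a mollifier. In particular, the restriction to polynomial growth in Colombeau's theory is unavoidable: no such algebra that contains $\mathcal D'$ and preserves $C^\infty$ admits a superpolynomial nonlinearity. We also characterize the weight sequences whose ultradistributions have an optimal embedding. For $d\ge2$ the exponential function can never act, and some linear ordinary differential equation with a distributional coefficient is always unsolvable. For $d=1$ all these obstructions disappear. This answers a question of Todorov.

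## 1. Introduction

Schwartz [19] showed that no differential algebra containing $\mathcal D'$ preserves the product of continuous functions. Colombeau [2] constructed one that preserves the product of smooth functions. Two lines of work have tried to go further.

**More generalized functions.** Debrouwere, Vernaeve and Vindas [4] embedded the non-quasianalytic ultradistributions of class $M_p$ so that products of all functions of class $M_p$ are preserved. They assumed Komatsu's condition (M.2), and they also treated weight functions. In [5] they treated hyperfunctions and, under a further condition, quasianalytic Roumieu classes. Debrouwere and Nigsch [3] gave a diffeomorphism invariant version of [4]. The optimality theorems in [4, 5] assume that differential operators of infinite order act on the algebra.

**More nonlinearities.** Colombeau's algebra admits superposition with functions of polynomial growth, but not with $\exp$. This is the reason for the logarithmic growth conditions and slow regularizations used for differential equations with singular coefficients (see [8, 11]). Faster nonlinearities and larger scales were studied in [6, 9, 10]. Giordano and Luperi Baglini [9] characterized the scales for which *convolution with a mollifier* preserves $C^\infty$.

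Egorov's algebra [7] admits every smooth nonlinearity, but its embedding does not preserve $C^\infty$. Vernaeve [21] showed that other embeddings can do better. On convex sets he embedded $\mathcal D'$ in a nonstandard algebra of Egorov type, preserving derivatives and $C^\infty$, though not in general supports. Todorov [20] records as open whether such an embedding can be defined on every open set so as to preserve supports.

We prove one criterion that covers both lines of work. The main new tool is a rigidity property of the Klein–Gordon equation (Lemma 2). It forces every local embedding that commutes with derivatives, however it was chosen, to produce large representatives.

## 2. Definitions and results

### 2.1. Net algebras

Let $\Omega\subset\mathbb R^d$ be open and nonempty. Let $I$ be a set with a proper filter; limits in $i\in I$ and the word "eventually" refer to this filter. Write $\|\cdot\|_K$ for the supremum norm on $K$.

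A **net algebra** on $\Omega$ assigns to each open $U\subset\Omega$ a unital subalgebra $\mathcal M(U)\subset C^\infty(U)^I$ of *moderate* nets and an ideal $\mathcal N(U)\subset\mathcal M(U)$ of *negligible* nets. Both are stable under restriction, complex conjugation and termwise differentiation, and a net that is negligible near every point is negligible. The only quantitative axiom is
$$\|a_i\|_K\,\|b_i\|_{K'}\to0\qquad\text{for }a\in\mathcal M(U),\ b\in\mathcal N(U'),\text{ and compact }K\subset U,\ K'\subset U'. \tag{1}$$
Put $\mathcal G=\mathcal M/\mathcal N$. Examples are Colombeau's special algebra, the algebras of [4, 5], the algebras defined by asymptotic scales or gauges [6, 9], and Egorov's algebra and its ultrapower versions.

A smooth $F:\mathbb R^m\to\mathbb C$ **acts** on $\mathcal G$ if it maps real moderate nets to moderate nets and the class of the result depends only on the classes of the arguments.

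A **growth function** is a continuous nondecreasing $\Phi:[2,\infty)\to[2,\infty)$ with $\Phi(r)\ge r^2$. Its $k$-th iterate is written $\Phi^k$. Let $\mathcal O_\Phi$ be the set of smooth functions $F:\mathbb R^m\to\mathbb C$, $m\geq1$, such that each derivative $\partial^\alpha F(x)$ is bounded by $\Phi^k(2+|x|)$ for some $k$. For $\Phi(r)=r^2$ this is the usual class $\mathcal O_M$.

### 2.2. Classes of functions

A **class** $X$ is one of the following. Each is described by a family of functions $(m_h)_{h>0}$.

* The class $C^\infty$, with $m_h(t)=h\log^+t$. We count it as a Beurling class.
* The Beurling class $(M_p)$ or Roumieu class $\{M_p\}$ of a sequence with $M_0=1$ satisfying Komatsu's (M.1) and (M.2)′ [17]. We require $p!\prec M_p$, respectively $p!\subset M_p$. Here $m_h(t)=M(ht)$, where $M(t)=\sup_p\log(t^p/M_p)$.
* The Beurling class $(\omega)$ or Roumieu class $\{\omega\}$ of a weight function [1]. This means that $\omega\ge0$ is continuous and nondecreasing, $\omega(e^x)$ is convex, $\omega(2t)=O(\omega(t))$ and $\log t=o(\omega(t))$. We require $\omega(t)=o(t)$, respectively $\omega(t)=O(t)$. Here $m_h=h\omega$.

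Alternatives in square brackets refer to the Roumieu case. Write $f\preceq g$ if $f(t)\le g(t)$ for all large $t$. We use the following standard properties.

**(a)** The function $m_h(t)\ge0$ is nondecreasing in $h$ and $t$, and convex in $\log t$.

**(b)** For each $h$ there is $h'$ with $m_h(2t)+\log t\preceq m_{h'}(t)$ [with $m_{h'}(2t)+\log t\preceq m_h(t)$].

**(c)** Given $\varepsilon>0$, we have $m_h(t)\preceq\varepsilon t$ for every $h$ [for some $h$].

Put $N^h_p=\sup_{t\ge1}t^pe^{-m_h(t)}\in(0,\infty]$. The functions of class $X$ form the sheaf of differential algebras $\mathcal E_X$. It consists of the smooth $f$ such that, on each compact set and for every $h$ [some $h$], $|\partial^\alpha f|\le CN^h_{|\alpha|}$ for all $\alpha$.

* A sequence $A_n\ge2$ is a **growth sequence** for $X$ if $\log A_n\preceq m_h(n)$ for some $h$ [every $h$].
* A sequence $B_n>0$ is a **decay sequence** for $X$ if $m_h(n)\preceq\log B_n$ for every $h$ [some $h$].

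By (b) and (c), growth sequences are $e^{o(n)}$, and they are stable under maxima and under $A_n\mapsto nA_n$ and $A_n\mapsto A_{2n}$. Decay sequences are stable under minima and under $B_n\mapsto B_n/n$, and they include $e^{cn}$ for each $c>0$.

Let $\mathcal B_X$ be the sheaf of hyperfunctions that agree locally with a compactly supported hyperfunction $v$ for which $2+\max_{|\xi|\le n}|\hat v(\xi)|$ is a growth sequence. Here and below, $|\xi|$ is the maximum norm of $\xi\in\mathbb R^d$. If $X$ is non-quasianalytic, the Paley–Wiener theorems [1, 17] identify $\mathcal B_X$ with the usual sheaf of distributions or ultradistributions. If $X$ is the real analytic class, $\mathcal B_X$ is the sheaf of all hyperfunctions.

Let $X,Y$ be classes. A **representation of $(X,Y)$** in a net algebra is a linear map $\iota:\mathcal B_X(\Omega)\to\mathcal G(\Omega)$ with two properties.

* **(E1)** It commutes with partial derivatives.
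* **(E2)** If $V\subset\Omega$ is open, $u|_V\in\mathcal E_Y(V)$, and $(W_i)$ represents $\iota(u)$, then $(W_i|_V-u|_V)_i\in\mathcal N(V)$.

An **embedding** is an injective representation. By (E2), $\iota(fg)=\iota(f)\iota(g)$ for $f,g\in\mathcal E_Y(\Omega)$.

Condition (E2) holds for every sheaf morphism that sends each $f\in\mathcal E_Y$ to its constant net. For $Y=C^\infty$ it is enough that $\iota$ does this on $C^\infty(\Omega)$ and does not increase supports: apply $\iota$ to $u-\chi u$ with cutoffs $\chi\in C_c^\infty(V)$.

### 2.3. Results

**Theorem A.** *Let $X,Y$ be classes and $\Phi$ a growth function. The following are equivalent.*

1. *For some $d\ge3$ and some nonempty open $\Omega\subset\mathbb R^d$, the pair $(X,Y)$ has a representation in a net algebra on which some $F$ with $|F(r)|\ge\Phi(r)$ for all large $r$ acts.*
2. *For every growth sequence $A$ for $X$, every decay sequence $B$ for $Y$, and every $k$,*
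$$\Phi^k(A_n)\le B_n\quad\text{for infinitely many }n. \tag{C}$$
3. *For every $d$ there are a net algebra $\mathcal G$ on $\mathbb R^d$, which is a fine sheaf and on which all of $\mathcal O_\Phi$ acts, and a translation invariant sheaf morphism $\iota:\mathcal B_X\to\mathcal G$ satisfying (E1) and (E2).*

*The morphism in 3 is injective if $X$ is non-quasianalytic. It is also injective, for any $X$, if the inequalities in (C) hold for all large $n$.*

The function $r^2$ acts on every net algebra. So the case $\Phi(r)=r^2$ decides whether $(X,Y)$ has any representation at all.

Call $F$ **superpolynomial** if $\log|F(r)|/\log r\to\infty$ as $r\to+\infty$.

**Corollary B.** *Let $d\ge3$.*

1. *Let $X$ be $C^\infty$, a Gevrey class, the analytic class, or any class given by a weight function. Then $(X,X)$ embeds in a net algebra on which $\mathcal O_M$ acts. No superpolynomial function acts on any net algebra in which $(X,X)$ has a representation.*
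2. *Let $M_p$ satisfy (M.1), (M.2)′ and (M.3)′, and let $X=(M_p)$ or $\{M_p\}$. Then $(X,X)$ embeds in some net algebra if and only if*
$$\sup_{H>1}\ \limsup_{t\to\infty}\frac{M(Ht)}{M(t)}=\infty. \tag{2}$$
3. *If $M_p$ satisfies (M.2), then $(X,X)$ embeds in a net algebra also in the quasianalytic Beurling and Roumieu cases.*

Condition (M.2) is (2) with $\liminf$ in place of $\limsup$. For $M_p=q^{p^2}$, $q>1$, we have $M(t)\sim(\log t)^2/(4\log q)$. So for these sequences the embedding theorem of [4] fails in every net algebra.

Substitution in (C) also shows what can be gained by preserving fewer functions. In the table, $d\ge3$, $\varepsilon>0$ and $p>1$ are arbitrary, and the entries give the growth of $\Phi$ at infinity.

| Generalized functions | Functions preserved | Possible | Impossible |
|---|---|---|---|
| distributions | $C^\infty$ | polynomial | superpolynomial |
| distributions | Gevrey or analytic | $\exp((\log r)^p)$ | $\exp(r^\varepsilon)$ |
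| Gevrey, order $a$ | Gevrey, order $b<a$ | $r^{\log\log r}$ | $\exp((\log r)^{1+\varepsilon})$ |
| Gevrey, order $a$ | Gevrey, order $b>a$ | no algebra exists | |
| hyperfunctions | analytic | polynomial | superpolynomial |

The exponential is excluded already in the plane.

**Theorem C.** *Let $d\ge2$. Let $\iota:\mathcal D'(\Omega)\to\mathcal G(\Omega)$ be a linear map into a net algebra that satisfies (E1), and (E2) for real analytic functions. Then:*

1. *The function $\exp$ does not act on $\mathcal G$.*
2. *There are $a\in\mathcal D'(\Omega)$ and a hyperplane $\Sigma=\{x_1=\mathrm{const}\}$ such that the problem $\partial_1w=\iota(a)w$, $w|_\Sigma=1$, has no solution in $\mathcal G(\Omega)$.*

In 2, the initial condition need only mean that a representative of $w$ tends to $1$ locally uniformly on $\Sigma\cap\Omega$.

**Theorem D.**

1. *On $\mathbb R$, the sheaf of all hyperfunctions embeds in an ultrapower algebra of Egorov type, with (E1) and with (E2) for $Y=C^\infty$. Every smooth function acts on this algebra.*
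2. *Let $d\ge1$. Let $\iota:\mathcal D'(\mathbb R^d)\to\mathcal G(\mathbb R^d)$ be a linear map into a net algebra that commutes with termwise translations and sends smooth functions to their constant nets. Then no superpolynomial function acts on $\mathcal G$.*

Thus Todorov's question has a positive answer for $d=1$, in a suitable ultrapower. It has a negative answer for every $d\ge2$, every open set and every nonstandard extension (Section 4).

**Scope.** For $d=2$ we do not decide whether (C) is necessary. The negative results concern net algebras, so they do not address ideals violating (1) or derivatives that are not taken termwise. Our algebras have smooth representatives, and unlike [4, 5] we do not equip them with operators of infinite order.

## 3. Two lemmas

Call a net of numbers $R_i\ge0$ *moderate* if it is eventually bounded by the maximum of finitely many nets $\|a_i\|_K$ with $a$ moderate. Define *negligible* nets of numbers $\eta_i\ge0$ in the same way. Both kinds are stable under sums. Moderate ones are also stable under products, since $\|a_i^2\|_K=\|a_i\|_K^2$. By (1), $R_i\eta_i\to0$.

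**Lemma 1.** *Suppose $F$ acts and $|F(r)|\ge\Phi(r)$ for $r\ge r_0\ge2$. Then $\Phi^k(2+R_i)\,\eta_i\to0$ for every $k$, every moderate $R$ and every negligible $\eta$.*

*Proof.* Let $a$ be a moderate net and $K$ a compact set. For each $i$, one of the four functions $r_0+2\operatorname{Re}(\gamma a_i)$ with $\gamma^4=1$ takes a value at least $r_0+\|a_i\|_K$ on $K$. Applying $F$ to these four nets shows that $\Phi(2+\|a_i\|_K)$ is moderate. So $\Phi(2+R)$ is moderate whenever $R$ is. Now iterate. ∎

If $F$ is superpolynomial, the lemma applies with
$$\Phi(r)=\max\Big(r^2,\ \inf_{s\ge r}|F(s)|\Big), \tag{3}$$
and this $\Phi$ is superpolynomial too.

We now work in the $(x,y)$-plane. Put
$$L=1-\partial_x\partial_y,\qquad E(\tau)=\sum_{j\ge0}\frac{\tau^j}{(j!)^2},\qquad u_0(x,y)=\mathbf 1_{x\ge0}\,E(xy).$$
The function $\partial_yu_0=\mathbf 1_{x\ge0}\,xE'(xy)$ is locally Lipschitz, and $(\tau E')'=E$. Hence $Lu_0=0$ in $\mathcal D'(\mathbb R^2)$.

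Let $\Delta_nh(x,y)=\frac12\big(h(x,y)-h(x-\frac1{2n},y)\big)$, and define
$$v_n=\Delta_n^nu_0=\sum_{j=0}^nc_j\,u_0(x-a_j,y),\qquad a_j=\frac j{2n},\quad c_j=\frac{(-1)^j}{2^n}\binom nj .$$
Since $\sum|c_j|=1$, the $v_n$ are locally bounded uniformly in $n$. They solve $Lv_n=0$ and vanish for $x<0$.

For $x>\frac12$, $v_n$ agrees with the entire function $\Delta_n^n[E(xy)]$. The power series of $E$ gives $|E^{(n)}(\tau)|\le e^{2\sqrt{|\tau|}}/n!$. So on $\mathbb C^2$,
$$|\Delta_n^n[E(xy)]|\le(4n)^{-n}\frac{|y|^n}{n!}\,e^{|x|+\frac12+|y|}\le2n^{-n}e^{2|x|+2|y|}. \tag{4}$$
Cauchy's inequalities with radii $\alpha_j/2$ then give
$$\|\partial^\alpha v_n\|_K\le C_K\,3^{|\alpha|}n^{-n}\qquad\text{for compact }K\subset\{x>\tfrac12\}. \tag{5}$$

So $v_n$ is extremely small outside a strip. The next lemma says that these small values nevertheless force any approximate solution sharing them to be large inside the strip.

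**Lemma 2 (rigidity).** *Let $Q=[-1,1]^2$. There are constants $C_0$ and $n_0\ge4$ with the following property. Let $n\ge n_0$, $\mu\in\mathbb C$ and $W\in C^\infty(Q)$, and suppose that*
$$|LW|\le\eta\ \text{ on }Q,\qquad|W-\mu v_n|\le\eta\ \text{ on }\{\pm1\}\times[-1,1].$$
*Then*
$$|\mu|\le28\,n\,\|W\|_Q+n^{C_0n}\eta .$$

*Proof.* Put $\xi=2\pi n$ and $k=20n$. Let $p$ be the Taylor polynomial of degree $k$ of $e^{-i\xi x}$ at $0$. On $[-1,1]$,
$$|p(x)-e^{-i\xi x}|\le\frac{\xi^{k+1}}{(k+1)!}\le\Big(\frac{2\pi e}{20}\Big)^{20n}\le2^{-n}.$$
Let $b(y)=\beta(1-y^2)^{k+1}$, with $\beta$ chosen so that $\int_{-1}^1b=1$. Then $\beta\le k+2$. Define
$$G(x,y)=\sum_{j=0}^kp^{(j)}(x)\,b^{(j)}(y).$$
This polynomial vanishes for $y=\pm1$, and $LG=pb$ by telescoping. Markov's inequality $\|q'\|\le(\deg q)^2\|q\|$ on $[-1,1]$ gives $|G|+|\partial_yG|\le n^{Cn}$ on $Q$ for $n\ge2$, with an absolute constant $C$.

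Put $h=W-\mu v_n$. It is smooth in $y$, and $\partial_yh$ is Lipschitz in $x$. Integrate by parts in $y$, then in $x$, and then in $y$ along the sides $x=\pm1$. This gives
$$\iint_Qh\,pb=\iint_Q(Lh)\,G-\int_{-1}^1\big[h\,\partial_yG\big]_{x=-1}^{x=1}\,dy .$$
The right side is at most $8n^{Cn}\eta$ in modulus, and $\iint_Q|pb|\le4$. Therefore
$$|\mu|\,\Big|\iint_Qv_n\,pb\Big|\le4\|W\|_Q+8n^{Cn}\eta. \tag{6}$$

Two integrations by parts show that, uniformly for $0\le a\le\frac12$ and $|y|\le1$,
$$\int_a^1E((x-a)y)\,e^{-i\xi x}dx=\frac{e^{-i\xi a}-E((1-a)y)}{i\xi}+O(n^{-2}).$$
We have $\sum_jc_je^{-i\xi a_j}=\sum_j|c_j|=1$. Using also (4), we get
$$\int_{-1}^1v_n(x,y)\,e^{-i\xi x}dx=\frac{1-v_n(1,y)}{i\xi}+O(n^{-2})=\frac1{2\pi in}+O(n^{-2}).$$
Hence $|\iint_Qv_n\,pb|\ge1/(7n)$ for large $n$. Insert this in (6). ∎

The classes and the axioms are invariant under translations and dilations. So in Sections 4 and 5 we may assume that $\Omega\supset[-4,4]^d$. Coordinates that are not mentioned are set equal to $0$ in all estimates.

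## 4. Proof of Theorem C

Let
$$K=[-\tfrac32,1]\times[-1,1],\qquad K'=\big([-\tfrac32,-1]\cup[\tfrac12,1]\big)\times[-1,1].$$
For any $W\in C^\infty(K)$ put
$$\eta=\|LW\|_K+\|W-u_0\|_{K'},\qquad Z(x,y)=\partial_x^3W(x,y)-\partial_x^3W(-1,y),\qquad R=\|Z\|_K.$$
We claim that, with an absolute constant $c>0$,
$$\eta\ge c\,e^{-R/2}. \tag{7}$$

The function $\Delta_n^nW$ satisfies the hypotheses of Lemma 2 with $\mu=1$. For $n\ge4$ we have $\partial_x^3\Delta_n^{n-3}W=\Delta_n^{n-3}Z$, and so $\|\Delta_n^nW\|_Q\le(4n)^{-3}R$. The lemma gives
$$1\le\frac R{2n^2}+n^{C_0n}\eta\qquad(n\ge n_0).$$
Take $n=\max(n_0,\lceil\sqrt R\,\rceil)$. Then $\eta\ge\frac12n^{-C_0n}$, which implies (7).

Now let $(W_i)$ represent $\iota(u_0)$, and define $\eta_i,Z_i,R_i$ as above. We have $Lu_0=0$, and $u_0$ is analytic near $K'$. So $(\eta_i)$ is negligible by (E1) and (E2). By (7), the net $e^{R_i/2}$ is not moderate. On the other hand,
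$$e^{R_i/2}\le\max_{\gamma^4=1}\big\|e^{\operatorname{Re}(\gamma Z_i)}\big\|_K. \tag{8}$$

If $\exp$ acted, the four nets $\exp\operatorname{Re}(\gamma\partial_x^3W_i)$ would be moderate. So would the right side of (8), a contradiction. This proves part 1.

For part 2, suppose the Cauchy problem with $\Sigma=\{x=-1\}$ is solvable for each of the four distributions $\gamma\partial_x^4u_0$, $\gamma^4=1$. Omitting the index $i$, let $w_\gamma$ represent the solutions. Then
$$b_\gamma=\partial_xw_\gamma-\gamma(\partial_x^4W)w_\gamma$$
is negligible. By (1),
$$\partial_x(w_\gamma w_{-\gamma})=b_\gamma w_{-\gamma}+b_{-\gamma}w_\gamma\to0$$
uniformly on $K$. The initial conditions then give $w_\gamma w_{-\gamma}\to1$ uniformly on $K$. In particular $w_\gamma$ eventually has no zeros on $K$, and
$$\frac{b_\gamma}{w_\gamma}=\frac{b_\gamma w_{-\gamma}}{w_\gamma w_{-\gamma}}\to0 .$$
Integrating $\partial_x\log|w_\gamma|=\operatorname{Re}(\gamma\partial_x^4W+b_\gamma/w_\gamma)$ from $x=-1$ gives $\operatorname{Re}(\gamma Z)=\log|w_\gamma|+o(1)$ uniformly on $K$. So the right side of (8) is moderate, again a contradiction. ∎

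**Todorov's question.** The algebra in [20] consists of the internal smooth functions modulo those vanishing at all near-standard points. Suppose an embedding commutes with derivatives, preserves supports and sends each $f\in C^\infty$ to the class of ${}^*f$. A representative of $\iota(u_0)$ then has $\eta=0$. This contradicts the transfer of (7), in any nonstandard extension.

## 5. Theorem A: necessity of (C)

The idea is to superpose the solutions $v_n$ with oscillations in a third variable $z$. The operator $L$ does not involve $z$, so we are free to choose the frequencies in $z$ to fit the classes $X$ and $Y$.

**Lemma 3.** *Let $A$ be a growth sequence for $X$. There is an entire function $J$ with nonnegative Taylor coefficients such that $(J(n))$ is a growth sequence and, for all large $n$,*
$$J(n)\ge\max(A_n,n),\qquad J(n+1)\le2J(n).$$

*Proof.* For $n\ge n_1$ choose $h_n$ with $\log A_n\le m_{h_n}(n)$, where $h_n$ is constant [where $h_n\to0$]. By (a) there is $q_n\ge0$ with
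$$m_{h_n}(t)\ge m_{h_n}(n)+q_n\log(t/n)\qquad(t>0).$$
The monomial $P_n(t)=e^{m_{h_n}(n)}n^{-q_n}t^{\lceil q_n\rceil}$ therefore satisfies $P_n(n)\ge A_n$, and $P_n(t)\le te^{m_{h_n}(t)}$ for $t\ge1$. Put
$$J(t)=2+t+t^2\sum_{n\ge n_1}n^{-2}P_n(t).$$
For some $h$ [every $h$], $J(t)$ is bounded on $t\ge1$ by $2t^3e^{m_h(t)}$ plus a polynomial. So $J$ is entire, and by (b) the sequence $(J(n))$ is a growth sequence. In particular $\log J(t)=o(t)$.

Finally, $\log J$ is convex in $\log t$, so
$$\log\frac{J(n+1)}{J(n)}\le\frac{\log(1+1/n)}{\log2}\,\log J(2n)\to0 .\qquad∎$$

**Proof of 1 ⇒ 2.** Assume 1, and suppose that $B_n<\Phi^k(A_n)$ for all large $n$. We may replace $B_n$ by $\min(B_n,e^n)$, and $A_n$ by $J(n)$ from Lemma 3.

For a positive integer $\lambda$, let $n(\lambda)$ be the least $n$ with $n^n\ge\lambda^3J(\lambda)B_\lambda$. Then $n(\lambda)\to\infty$, and $n(\lambda)\le\lambda$ for large $\lambda$. Since $n^n\le(n-1)^{2(n-1)}$ for $n\ge4$, minimality gives
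$$n(\lambda)^{n(\lambda)}\le(\lambda^3J(\lambda)B_\lambda)^2$$
for large $\lambda$. Hence there are $\lambda_0\ge3$ and $l$ such that for all $\lambda\ge\lambda_0$,
$$n_0\le n(\lambda)\le\lambda,\qquad n(\lambda)^{C_0n(\lambda)}\le\Phi^l(J(\lambda)),\qquad J(\lambda+1)\le2J(\lambda). \tag{9}$$

*The test element.* With $D_z=-i\partial_z$, define
$$g=\sum_{\lambda\ge\lambda_0}\lambda^{-2}e^{i\lambda z}v_{n(\lambda)}(x,y)\in L^\infty_{\rm loc}(\mathbb R^d),\qquad u=D_z^3J(D_z)\,g .$$
The function $J$ has exponential type zero. So $J(D_z)$ is a local operator on hyperfunctions, and it commutes with derivatives and with taking boundary values of holomorphic functions [16].

Locally, $u$ equals $D_z^3J(D_z)(\chi g)$ for a cutoff $\chi$. The Fourier transform of this hyperfunction is $O(|\xi|^3J(|\xi|))$. Thus $u\in\mathcal B_X(\mathbb R^d)$. Also $Lu=0$, because $Lg=0$.

On $V=\{x<0\}\cup\{x>\frac12\}$, $u$ is the function
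$$f=\sum_{\lambda\ge\lambda_0}\lambda J(\lambda)\,e^{i\lambda z}v_{n(\lambda)}(x,y).$$
Indeed, both vanish for $x<0$. For $x>\frac12$, (4) shows that the series for $g$ and $f$ extend holomorphically to $\operatorname{Im}z>0$ and continuously to $\operatorname{Im}z\ge0$. The operator $D_z^3J(D_z)$ maps the first extension to the second, term by term.

By (5) and the choice of $n(\lambda)$, on each compact subset of $V$ we have
$$|\partial^\alpha f|\le C\sum_{\lambda\ge\lambda_0}\lambda^{-2}\,\frac{\lambda^{|\alpha|}}{B_\lambda}\le C\sup_{\lambda\ge\lambda_0}\frac{\lambda^{|\alpha|}}{B_\lambda}.$$
Since $B$ is a decay sequence for $Y$, this shows that $f\in\mathcal E_Y(V)$.

*The contradiction.* Let $(W_i)$ represent $\iota(u)$. Put $K=Q\times[-\pi,\pi]$ and $K'=K\cap\{x=\pm1\}$, and set
$$R_i=\|W_i\|_K,\qquad\eta_i=\|LW_i\|_K+\|W_i-f\|_{K'} .$$
Then $R$ is moderate, and $\eta$ is negligible by (E1) and (E2).

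The $\lambda$-th Fourier coefficient of $W_i$ in $z\in[-\pi,\pi]$ is a smooth function on $Q$ bounded by $R_i$. It satisfies the hypotheses of Lemma 2 with $n=n(\lambda)$, $\mu=\lambda J(\lambda)$ and $\eta=\eta_i$. Divide the conclusion by $\lambda$ and use (9):
$$J(\lambda)\le28R_i+\Phi^l(J(\lambda))\,\eta_i\qquad(\lambda\ge\lambda_0,\ i\in I).$$
For each $i$, take the least $\lambda\ge\lambda_0$ with $J(\lambda)\ge28R_i+1$. By (9), $J(\lambda)\le2+56R_i+J(\lambda_0)$. Therefore
$$1\le\Phi^l\big(2+56R_i+J(\lambda_0)\big)\,\eta_i\qquad\text{for all }i .$$
This contradicts Lemma 1. ∎

## 6. Theorem A: sufficiency of (C)

To see that 3 ⇒ 1, convolve $\Phi(3+|r|)$ with a smooth probability density supported in $[-1,1]$. The result lies in $\mathcal O_\Phi$ and dominates $\Phi$.

Now assume (C). In this section, growth sequences refer to $X$ and decay sequences refer to $Y$.

### 6.1. The algebra

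Let $I=\{1,2,\dots\}$. The sets $\{n:\Phi^k(A_n)\le B_n\}$ are infinite, and the intersection of two of them contains a third. Together with the cofinite sets they generate a proper filter. If the inequalities in (C) hold for all large $n$, this is the cofinite filter.

Let $(a_n)$ be a sequence in $C^\infty(U)$.

* It is *moderate* if for each compact $K\subset U$ and each $\alpha$ there are $A,k$ with $\|\partial^\alpha a_n\|_K\le\Phi^k(A_n)$ eventually.
* It is *negligible* if $\Phi^k(A_n)\|\partial^\alpha a_n\|_K\to0$ along the filter, for all $K,\alpha,A,k$.

Up to domination, the sequences $\Phi^k(A_n)$ are stable under sums, products and composition with $\Phi$. So these definitions give a net algebra. Every $F\in\mathcal O_\Phi$ acts, by the chain rule and the identity
$$F(a+b)-F(a)=\sum_jb_j\int_0^1\partial_jF(a+tb)\,dt .$$

Both conditions are local, and constant smooth nets are moderate. So compatible local classes glue by a smooth partition of unity, and $\mathcal G$ is a fine sheaf.

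If $B$ is a decay sequence, so is $B_n/n$. Hence $\Phi^k(A_n)/B_n\le1/n$ eventually. Thus **a sequence is negligible if each of its derivatives is locally $O(1/B_n)$ for some decay sequence $B$.**

### 6.2. The morphism

We use the sinc-Gaussian kernel
$$\varphi_n(x)=\prod_{j=1}^d\frac{\sin nx_j}{\pi x_j}\,e^{-nx_j^2}.$$
Its Fourier transform is the indicator function of $[-n,n]^d$ convolved with a Gaussian probability density of variance $2n$ in each coordinate. Gaussian tail bounds give $0\le\hat\varphi_n\le1$ and
$$1-\hat\varphi_n(\xi)\le2d\,e^{-n/16}\quad(|\xi|\le n/2),\qquad\hat\varphi_n(\xi)\le2e^{-|\xi|/8}\quad(|\xi|\ge2n). \tag{10}$$

Let $v$ be a compactly supported hyperfunction, that is, an analytic functional carried by its support [12, Ch. 9]. Since $\varphi_n$ is entire, $v*\varphi_n$ is defined. It is the inverse Fourier transform of $\hat v\hat\varphi_n$.

**Step 1: moderateness.** Suppose $A_n=2+\max_{|\xi|\le n}|\hat v|$ is a growth sequence. By (10),
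$$\|\partial^\alpha(v*\varphi_n)\|_{\mathbb R^d}\le C_\alpha n^{d+|\alpha|}A_{2n}. \tag{11}$$
So $(v*\varphi_n)$ is moderate.

**Step 2: locality.** Suppose the Euclidean norms of $\operatorname{Re}z$ and $\operatorname{Im}z$ are at least $\delta$ and at most $\rho$, respectively. Then
$$|\varphi_n(z)|\le n^de^{n(d\rho+\rho^2-\delta^2)}.$$
Take $\rho$ small in terms of $\delta$. It follows that $v*\varphi_n=O(e^{-cn})$ on each compact set disjoint from $\operatorname{supp}v$, for some $c>0$. The same holds for each $\partial^\alpha v$. So $(v*\varphi_n)$ is negligible off $\operatorname{supp}v$, for every compactly supported hyperfunction $v$.

**Step 3: functions of class $Y$.** Suppose $v=f\in\mathcal E_Y$ near a closed ball $S$. Let $S'$ and $S''$ be the concentric balls with one half and one quarter of its radius. We show that
$$e_n=\|v*\varphi_n-f\|_{S''}$$
is at most $1/B_n$ for some decay sequence $B$. In this step $m_h$ and $N_p=N_p^h$ refer to $Y$.

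By [12, Thm. 1.4.2] there are smooth cutoffs $0\le\chi_p\le1$, supported in $S$ and equal to $1$ on $S'$, with
$$|\partial^\alpha\chi_p|\le(C_1p)^{|\alpha|}\qquad(|\alpha|\le p),$$
where $C_1\ge1$ is independent of $p$. Apply Step 2 to $v-\mathbf 1_Sf$, and the bound for $\varphi_n$ to $(\mathbf 1_S-\chi_p)f$. This gives
$$\|(v-\chi_pf)*\varphi_n\|_{S''}=O(e^{-cn})$$
uniformly in $p$.

Fix any sufficiently large $h$ [one sufficiently small $h$]. Then $\|\partial^\alpha f\|_S\le CN_{|\alpha|}$ for all $\alpha$, and by (b) and (c),
$$(d+2)\log t\preceq m_h(t)\preceq t/(eC_1).$$
Taking $t=eC_1p$ in the definition of $N_p$ gives $(C_1p)^p\le CN_p$. Since $m_h\ge0$, we also have $N_l\le N_p^{l/p}$ for $l\le p$. By Leibniz's rule,
$$|\partial_j^p(\chi_pf)|\le C\big(C_1p+N_p^{1/p}\big)^p\le C'2^pN_p .$$
Hence $|\widehat{\chi_pf}(\xi)|\le C\min(1,2^pN_p|\xi|^{-p})$. For $p\ge d+1$, (10) now yields
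$$\|(\chi_pf)*\varphi_n-\chi_pf\|_{\mathbb R^d}\le Cn^d\big(e^{-n/16}+N_p\,(4/n)^p\big),$$
with $C$ independent of $n$ and $p$.

Put $t=n/4$. Let $q$ be a subgradient of $x\mapsto m_h(e^x)$ at $\log t$, and take $p=\lfloor q\rfloor$. Since $q\ge(m_h(t)-m_h(1))/\log t$, we have $p\ge d+1$ for large $n$. For all $s\ge1$,
$$s^pe^{-m_h(s)}\le s^qe^{-m_h(s)}\le t^qe^{-m_h(t)}\le t^{p+1}e^{-m_h(t)}.$$
So $N_pt^{-p}\le te^{-m_h(t)}$. Altogether, for large $n$,
$$e_n\le C_h\big(e^{-c'n}+n^{d+1}e^{-m_h(n/4)}\big).$$
By (b) and (c), $B_n=1/(e_n+e^{-n})$ is a decay sequence. The same argument applies to each $\partial^\alpha v$. Thus $(v*\varphi_n-f)$ is negligible in the interior of $S''$.

**Step 4: gluing.** Let $u\in\mathcal B_X(U)$. Locally $u=v$ with $v$ as in Step 1. By Step 2, the classes of the sequences $(v*\varphi_n)$ agree on overlaps, so they define $\iota(u)\in\mathcal G(U)$. This is a linear sheaf morphism that commutes with derivatives and translations. Step 3 gives (E2).

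### 6.3. Injectivity

Suppose $v$ is as in Step 1 and $(v*\varphi_n)$ is negligible on $U$. We show that $v=0$ on $U$ in the two cases stated in Theorem A.

Let $X$ be non-quasianalytic. Parseval's formula and dominated convergence give $\langle v*\varphi_n,\psi\rangle\to\langle v,\psi\rangle$ for each test function $\psi$ of class $X$. If $\operatorname{supp}\psi\subset U$, the left side tends to $0$ along our filter, which contains the cofinite sets. So $v=0$ on $U$.

Now let $X$ be arbitrary and let the filter be the cofinite one. Let $\Gamma_t$ be the heat kernel. We use the following part of Matsuzawa's description of analytic functionals [18]: *if $v$ is a compactly supported hyperfunction and $v*\Gamma_t\to0$ locally uniformly on $U$ as $t\to0^+$, then $v=0$ on $U$.*

Put $n=\lceil1/t\rceil$. We have $|\hat v(\xi)|\le e^{o(|\xi|)}$, and $\hat\Gamma_t(\xi)\le e^{-|\xi|/2}$ for $|\xi|\ge n/2$. With (10), this shows that $\hat v\,\hat\Gamma_t\,(1-\hat\varphi_n)\to0$ in $L^1$. So
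$$v*\Gamma_t-(v*\varphi_n)*\Gamma_t\to0$$
uniformly.

Let $K\subset U$ be compact, with closed $\delta$-neighbourhood $K_\delta\subset U$. By (11),
$$\|(v*\varphi_n)*\Gamma_t\|_K\le\|v*\varphi_n\|_{K_\delta}+Ce^{o(n)}e^{-\delta^2/(8t)}\to0 .$$
So $v=0$ on $U$. This completes the proof of Theorem A. ∎

## 7. Proof of Corollary B

For $\Phi(r)=r^2$, condition (C) says that for every $\ell>0$ we have $A_n^\ell\le B_n$ infinitely often.

**Part 1.** Here $m_h=h\omega$, with $\omega=\log^+$ for $C^\infty$. In both the Beurling and the Roumieu case, $\log A_n=o(\log B_n)$. So (C) holds for $\Phi(r)=r^2$ and all large $n$, and Theorem A gives the embedding.

Now suppose a superpolynomial $F$ acts, and define $\Phi$ by (3). In the Beurling case, take
$$A_n=2e^{\omega(n)},\qquad B_n=\tfrac12\Phi(A_n).$$
In the Roumieu case, take
$$B_n=e^{\omega(n)},\qquad A_n=\min\{r\ge2:\Phi(r)\ge2B_n\}.$$
Because $\Phi$ is superpolynomial, $A$ is a growth sequence and $B$ is a decay sequence in both cases. But $\Phi(A_n)>B_n$ for all $n$, so (C) fails and there is no representation.

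**Part 2.** Suppose the supremum in (2) is less than some $\ell<\infty$. In the Beurling case take $A_n=2e^{M(n)}$ and $B_n=e^{\ell M(n)}$. In the Roumieu case take $A_n=2e^{M(n)/\ell}$ and $B_n=e^{M(n)}$. These are growth and decay sequences with $A_n^\ell>B_n$ for all $n$, so (C) fails.

Conversely, assume (2) and fix $A,B,\ell$. There are $H$ and arbitrarily large $t$ with $\ell M(t)\le M(Ht)$.

In the Beurling case, choose $h$ with $\log A_n\preceq M(hn)$ and put $n=\lfloor t/h\rfloor$. For large such $t$,
$$\ell\log A_n\le\ell M(t)\le M(2Hhn)\le\log B_n .$$
In the Roumieu case, choose $h$ with $M(hn)\preceq\log B_n$ and put $n=\lceil Ht/h\rceil$. For large such $t$,
$$\ell\log A_n\le\ell M\big(hn/(2H)\big)\le\ell M(t)\le M(hn)\le\log B_n .$$
So (C) holds. The resulting morphism is injective because $X$ is non-quasianalytic.

**Part 3.** Under (M.2) we have $2M(t)\le M(Ht)+C$ for some $H,C$ [17, Part I, Prop. 3.6]. So for each $\ell$ there is $H$ with $\ell M(t)\le M(Ht)$ for *all* large $t$. The computation in part 2 then gives the inequalities in (C) for all large $n$. ∎

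## 8. Proof of Theorem D

### 8.1. The line

Let $\mathcal B$ be the sheaf of hyperfunctions on $\mathbb R$. Let $I$ be the set of all maps $i:\mathcal B(\mathbb R)\to C^\infty(\mathbb R)$, linear or not. Consider the following conditions on $i$.

* **(α)** $\sum_jr_j\,i(u_j)=\sum_jr_ju_j$ on $K$. Here the sum is finite, $r_j\in\mathbb C[\partial]$, and $K$ is a compact interval near which the right side is smooth.
* **(β)** $i(u)(x)\ne0$. Here $x$ is a point near which $u$ is not smooth.

We claim that any finitely many of these conditions can be satisfied at once.

List the distinct hyperfunctions involved as a column $\mathbf u=(u_1,\dots,u_m)^T$. Each condition (α) is then given by a row in $\mathbb C[\partial]^m$ and an interval $K$. For $x\in\mathbb R$, consider the module generated by the rows whose interval contains $x$. Let $N_x$ be its saturation, that is, the set of rows $r$ having a multiple $qr$, with $0\ne q\in\mathbb C[\partial]$, in this module.

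Hyperfunction solutions of a nonzero ordinary differential equation with constant coefficients and smooth right side are smooth. So $r\mathbf u$ is smooth near $x$ for all $r\in N_x$.

The quotient $\mathbb C[\partial]^m/N_x$ is finitely generated and torsion-free over a principal ideal domain, hence free. So there is a matrix $\Pi_x$ over $\mathbb C[\partial]$ whose rows lie in $N_x$ and which satisfies $r\Pi_x=r$ for all $r\in N_x$.

Let $Z$ be the finite set consisting of the endpoints of the intervals in (α) and the points in (β). On each component $T$ of $\mathbb R\setminus Z$ the module $N_x$ is constant. Call it $N_T$, and fix a corresponding matrix $\Pi_T$. If $a$ is an endpoint of $T$, then $N_T\subset N_a$, and so $\Pi_T\Pi_a=\Pi_T$.

Choose a smooth column $\mathbf g$ on $\mathbb R$ that near each $a\in Z$ has the form
$$\mathbf g=\Pi_a\mathbf u+(1-\Pi_a)\mathbf h_a,$$
where the smooth columns $\mathbf h_a$ are still to be chosen. On each $T$ define the smooth column
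$$\mathbf w=\Pi_T\mathbf u+(1-\Pi_T)\mathbf g .$$
Near an endpoint of $T$ we have $\Pi_T\mathbf g=\Pi_T\mathbf u$, and hence $\mathbf w=\mathbf g$. So $\mathbf w$ extends smoothly to $\mathbb R$. Moreover $r\mathbf w=r\mathbf u$ near $x$ for every $x$ and every $r\in N_x$. Thus $i(u_j)=w_j$ satisfies the given conditions (α).

If $u_j$ is not smooth near $a$, then the $j$-th row of $1-\Pi_a$ is nonzero. So $w_j(a)$ is a nonconstant affine function of $\mathbf h_a$. Finitely many such functions can be made nonzero simultaneously. This gives the conditions (β) and proves the claim.

Take an ultrafilter on $I$ that contains the solution set of every condition (α) and (β). Let all nets be moderate, and call a net negligible if it eventually vanishes on each compact set. This is an ultrapower algebra of Egorov type, and every smooth function acts on it.

Since $\mathcal B$ is flabby, each $u\in\mathcal B(U)$ has an extension $\tilde u\in\mathcal B(\mathbb R)$. Let $\iota(u)$ be the class of $(i(\tilde u)|_U)_{i\in I}$. By the conditions (α), this class is independent of the extension, and $\iota$ is a linear sheaf morphism satisfying (E1) and (E2) for $C^\infty$. If $\iota(u)=0$, then $u$ is smooth by (β), and so $u=0$ by (E2). This proves part 1. ∎

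### 8.2. Translation invariant embeddings

Suppose a superpolynomial $F$ acts, and define $\Phi$ by (3). Let $q_1=4$, and let $q_{j+1}$ be the largest power of $2$ not exceeding $\Phi(q_j)$. Then $q_{j+1}\ge q_j^2$ and $\log q_{j+1}/\log q_j\to\infty$.

Put $\theta=\sum_j1/q_j\in(0,1)$ and $\epsilon_j=e^{2\pi iq_j\theta}-1$. The fractional part of $q_j\theta$ lies between $q_j/q_{j+1}$ and $2q_j/q_{j+1}\le\frac12$. Hence
$$4q_j/q_{j+1}\le|\epsilon_j|\le4\pi q_j/q_{j+1}.$$
The distribution $u=\sum_jq_je^{2\pi iq_jx}$, where $x=x_1$, is $1$-periodic. The difference
$$f=u(\cdot+\theta)-u=\sum_jq_j\epsilon_je^{2\pi iq_jx}$$
is smooth.

Let $W$ represent $\iota(u)$. We omit the index and restrict $W$ to the $x_1$-axis. Then $R=\|W\|_{[0,1]}$ is moderate, and
$$\eta=\|W(\cdot+1)-W\|_{[0,1]}+\|W(\cdot+\theta)-W-f\|_{[0,1]}$$
is negligible. Taking the $q_j$-th Fourier coefficient on $[0,1]$ gives $|\epsilon_j|\,|\hat W(q_j)-q_j|\le2\eta$. Therefore
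$$q_j\le R+q_{j+1}\eta\qquad\text{for all }j .$$
For each index, choose the least $j$ with $q_j\ge R+1$. Then $q_{j+1}\le\Phi^2(R+4)$, and so $1\le\Phi^2(R+4)\,\eta$. This contradicts Lemma 1 and proves part 2. ∎

**Sources of the methods.** The qualitative uniqueness behind Lemma 2 is in the spirit of John's non-admissible data [14]. Adding a variable that the operator does not involve is familiar from the theory of augmented operators [15]. The cutoffs in Section 6 are those of Ehrenpreis and Hörmander, and sinc-Gaussian kernels are classical in sampling theory. Generalized functions between distributions and hyperfunctions in the quasianalytic range go back to [13]. Section 8.2 uses the classical construction of smooth coboundaries over Liouville rotations.
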